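# Mobility edge of bound pairs in a one-dimensional quasicrystal with unequal hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization properties of the entire bound-pair band of two particles with on-site interaction $U$ and hopping amplitudes $J_\downarrow\le J_\uparrow$ in an Aubry–André potential. The results are rigorous and uniform in the hopping ratio. They require $U^2\gg J_\uparrow J_\downarrow$ and a modulation small compared with the binding energy. We reduce the two-body Green's function exactly to a nearest-neighbor chain and obtain the pair localization length as a convergent series. The band has two thresholds rather than one. Between them, a single mobility edge separates localized from absolutely continuous states. We compute both thresholds beyond the effective-dimer approximation. Both increase with $J_\uparrow$ and lie strictly below the critical point $2J_\downarrow$ of the slower particle. An on-site pair spreads ballistically whenever part of the band is extended.

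## I. Introduction

In the Aubry–André (AA) model of a one-dimensional quasicrystal, all eigenstates localize together when the modulation $\Delta$ exceeds twice the hopping amplitude [1,2]. This transition has been observed with ultracold atoms [3]. Its independence of energy rests on self-duality, and longer-range hopping can replace it by a mobility edge [4].

Two interacting particles provide the simplest test of how binding changes this picture. For equal hoppings, Dufour and Orso computed the ground-state threshold from the two-body Green's function and derived its strong-coupling limit [5]. Metallic two-body states inside the single-particle insulator [6] and doublon mobility edges [7] have also been reported. Rigorous localization results for interacting particles [8,9] assume a strong potential and do not reach the transition.

Unequal hoppings were recently considered by Rosas *et al.* [10]. Their numerical study of the extremal pair state indicates that its threshold grows with $J_\uparrow$ and stays below $2J_\downarrow$. They also derived an approximate effective-dimer formula for the threshold and measured subdiffusive and superdiffusive spreading over finite times. The accuracy of that formula, the behavior of the other bound states, and the long-time dynamics were left open.

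In this work we settle these questions when the bound band is well separated from the scattering states. This regime contains both the strong-coupling and the strong-imbalance limits. The main step is an exact reduction to a one-particle chain, to which the theory of analytic cocycles [11,12] applies. Its error bounds are uniform in $J_\uparrow/J_\downarrow$ and remain smaller than the distance from the threshold to $2J_\downarrow$, even as that distance tends to zero.

## II. Model

On the infinite lattice, with $\hbar=1$, let

$$H=H_0+U\sum_j|j,j\rangle\langle j,j|,\qquad H_0=H_\uparrow\otimes1+1\otimes H_\downarrow,$$

$$(H_\sigma f)(j)=-J_\sigma[f(j+1)+f(j-1)]+\Delta\cos(\alpha j+\phi)f(j).\tag{1}$$

Here $\alpha=2\pi\beta$, $\beta=(\sqrt5-1)/2$, $\Delta>0$ and $0<J_\downarrow\le J_\uparrow$. We take $U=-u<0$. Conjugation by $(-1)^{j_\uparrow+j_\downarrow}$, together with $\phi\to\phi+\pi$, transfers every result to $U>0$ with the energy reversed.

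Define

$$\Omega^2=u^2+4J_\uparrow^2+4J_\downarrow^2,\quad \eta=\frac{u^2}{\Omega^2},\quad \epsilon=\frac{J_\uparrow J_\downarrow}{u^2},\quad \delta=\frac{\Delta\Omega}{u^2},\quad M=\epsilon+\delta.\tag{2}$$

Our only assumption is $M\le M_0$, where $M_0$ is a small absolute constant. The parameter $\eta\in(0,1)$ is unrestricted. Constants in $O(\cdot)$ are absolute unless stated otherwise. We will use

$$J_\downarrow^2/u^2\le\eta(\epsilon+8\epsilon^2),\tag{3}$$

which follows from $J_\downarrow^2/u^2\le\epsilon$. In particular, $\Delta=2J_\downarrow$ is admissible for small $\epsilon$.

At $\Delta=0$ the pair dispersion is $-(\Omega^2+8J_\uparrow J_\downarrow\cos K)^{1/2}$ [13]. The potential has norm at most $2\Delta$, so the bound band is $\Sigma=\operatorname{spec}H\cap I$, where

$$I=\left[-\sqrt{\Omega^2+8J_\uparrow J_\downarrow}-2\Delta,\ -\sqrt{\Omega^2-8J_\uparrow J_\downarrow}+2\Delta\right].$$

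The set $\Sigma$ does not depend on $\phi$. A gap of order $u^2/\Omega$ separates $I$ from $\operatorname{spec}H_0$ and from the rest of $\operatorname{spec}H$. We measure energy by

$$a=(E^2-\Omega^2)/u^2,$$

which satisfies $|a|\le8M$ on $I$.

## III. Green's function formalism

Let $(P\Psi)(j)=\Psi(j,j)$. For $E\in I$ the operator $G=P(H_0-E)^{-1}P^\dagger$ is positive and invertible. Up to sign it is the kernel used in Refs. [5,10], and $E\in\Sigma$ exactly when $1-uG$ is not invertible. We work instead with

$$A=(uG)^{-2}-1,\tag{4}$$

which equals $1-uG$ times a positive invertible function of $G$.

Let $(Tf)(j)=f(j+1)$, and let $Z$ be multiplication by $e^{i\theta}$ with $\theta=\alpha j+\phi$. At $\Delta=0$, $G$ is multiplication by $(E^2-4J_\uparrow^2-4J_\downarrow^2-8J_\uparrow J_\downarrow\cos K)^{-1/2}$. Hence $A=a-4\epsilon(T+T^{-1})$ exactly. In general we expand

$$A=\sum_{m,n}A_{mn}W_{mn},\qquad W_{mn}=e^{imn\alpha/2}Z^nT^m.$$

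Hermiticity, reality and the reflection $(j,\phi)\to(-j,-\phi)$ make $A_{mn}$ real and even in each index. We call such operators *symmetric*. The trace per site is $\tau(A)=A_{00}$.

Put $b=\sin^2\pi\beta$, $b_2=\sin^22\pi\beta$, $x=u^2/4J_\uparrow^2$, and

$$F_\sigma(a)=\frac{u^2(1+a)}{u^2(1+a)+4bJ_\sigma^2},\qquad v_0=\frac{-E\Delta}{u^2}\,[F_\uparrow(a)+F_\downarrow(a)],\tag{5}$$

$$w=\frac{1}{(x+b)^2}\left[(2x+b)^2+4b(1+x)+\frac{x(2b_2x+9b-10b^2)}{x+b_2}\right].\tag{6}$$

**Lemma 1.** *For $|a|$ below a small absolute constant,*

$$A_{00}=a+O(\eta\delta^2),\qquad t\equiv-A_{10}=4\epsilon[1+O(\eta\delta^2)],\qquad v\equiv A_{01}=v_0[1+O(\eta M^2)],$$

$$A_{20}=O(\eta\epsilon^2\delta^2),\qquad A_{02}=\eta\delta^2[w/4+O(M+|a|)],$$

$$|A_{mn}|\le C\eta(C\epsilon)^{|m|}(C\delta)^{|n|}\quad\text{for }|m|+|n|\ge2.\tag{7}$$

*The coefficients are analytic. The bounds persist for complex $a$, and for $\Delta$ and $J_\uparrow$ in complex discs of small fixed relative radius. The coefficients of $(uG)^{\pm1}$ obey (7) without the factor $\eta$.*

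The proof is in Appendix A. Localization will be decided by the sign of

$$\Lambda(E)=\tau\ln(AZ^{-1})-\tau\ln(-AT^{-1}),\tag{8}$$

where the logarithms are power series about the scalars $v$ and $t$. For an AA chain, (8) reduces to $\ln(v/t)$. Related links between trace determinants, duality and Lyapunov exponents appear in Refs. [14,15].

**Proposition 2.** *The series (8) converge. For each $E\in I$ there are a real, even, analytic function $V$ and an operator $B$ such that*

$$B^\dagger AB=L\equiv V(\theta)-T-T^{-1}.\tag{9}$$

*Both $B$ and $B^{-1}$ have exponentially decaying coefficients. For $E\in\Sigma$, the Lyapunov exponent of $L$ at zero energy is $\max(0,\Lambda)$.*

The proof is in Appendix B. We take this exponent as the inverse localization length of the pair.

## IV. Pair localization across the bound band

With $F_\sigma=F_\sigma(0)$, define

$$\Delta_0=\frac{4J_\uparrow J_\downarrow}{\Omega\,(F_\uparrow+F_\downarrow)},\tag{10}$$

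$$c=\frac14+\frac{x}{(2x+b)^2}\left[\frac{b(1+x)}{x+b}-\frac{2b_2x+9b-10b^2}{4(x+b_2)}\right].\tag{11}$$

Since $b\approx0.8687$ and $b_2\approx0.4563$, the bracket lies between $0.64$ and $0.86$. Its prefactor is at most $1/8b$. Thus $1/4\le c\le3/8$ for all $x$.

**Theorem 3.** *Let $M\le M_0$.*

*(i) The function $\Lambda$ is analytic, strictly decreasing in $E\in I$, and satisfies*

$$\Lambda=\ln\frac{\Delta}{\Delta_0}+c\,\frac{E^2-\Omega^2}{\Omega^2}+O(\eta M^2).\tag{12}$$

*(ii) For almost every $\phi$, the spectrum of $H$ in $\Sigma\cap\{\Lambda>0\}$ is pure point, with eigenfunctions decaying exponentially in both coordinates. In $\Sigma\cap\{\Lambda\le0\}$ it is purely absolutely continuous.*

*(iii) Throughout the band, $\Lambda\ge\ln(\Delta/2J_\downarrow)+\eta/4$.*

Parts (i) and (ii) are proved in Appendices B and C. For (iii), note that $F_\uparrow+F_\downarrow\ge1$ is equivalent to $4b\epsilon\le1$, and that $2J_\uparrow/\Omega\le\sqrt{1-\eta}$. Hence $\Delta_0\le2J_\downarrow e^{-\eta/2}$. The remaining terms in (12) are $O(\eta M)$, which proves the claim.

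Let $e_*$ be the norm of the critical AA operator $Z+Z^{-1}-T-T^{-1}$. Its spectrum is symmetric about zero.

**Corollary 4.** *Let $\epsilon\le M_0/10$. In the range $M\le M_0$ there are two thresholds,*

$$\Delta_\pm=\Delta_0\left[1\pm4ce_*\frac{J_\uparrow J_\downarrow}{\Omega^2}+O(\eta\epsilon^2)\right].\tag{13}$$

*For almost every $\phi$, the band is absolutely continuous if $\Delta\le\Delta_-$ and localized if $\Delta\ge\Delta_+$. In between, both types of states occur. The localized ones lie below a unique mobility edge $E_c$, given by*

$$E_c^2=\Omega^2\left[1-c^{-1}\ln(\Delta/\Delta_0)+O(\eta\epsilon^2)\right].\tag{14}$$

*Both thresholds increase strictly with $J_\uparrow$, and $\Delta_+\le2J_\downarrow e^{-\eta/4}$.*

*Proof.* Lemma 1 gives $A-a=O(M)$. By Cauchy's estimate, $\partial_aA=1+O(M)$, while $\Delta\partial_\Delta A$ and $J_\uparrow\partial_{J_\uparrow}A$ are $O(M)$. The bottom and top of the band are therefore the unique zeros in $a$ of $\min\operatorname{spec}A$ and $\max\operatorname{spec}A$. These zeros are Lipschitz in $\ln\Delta$ and $\ln J_\uparrow$, with constant $O(M)$.

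Evaluate $\Lambda$ at either band edge. By Eq. (B3) below, its slope in $\ln\Delta$ is $1+O(\eta M)$. Its slope in $\ln J_\uparrow$ is at most $-\eta+O(\eta M)$, because

$$J_\uparrow\partial_{J_\uparrow}\ln\Delta_0\ge1-4J_\uparrow^2/\Omega^2\ge\eta.$$

It changes sign between $\Delta_0/2$ and $2\Delta_0$, where $\delta\le8\epsilon$. Each edge thus has one threshold, which increases with $J_\uparrow$.

At either threshold $v/t=1+O(\epsilon)$, so

$$A=a+4\epsilon(Z+Z^{-1}-T-T^{-1})+O(\epsilon^2).$$

The bottom and top of the band lie at $a=\pm4\epsilon e_*+O(\epsilon^2)$, respectively. Substitution in (12) gives (13), and the other statements follow from Theorem 3. ∎

The energy $E_c$ may fall in a spectral gap. The ground-state threshold studied in Refs. [5,10] corresponds to $\Delta_-$. The effective-dimer formula of Ref. [10] is $\Delta_0$ with $J_\downarrow^2$ dropped from $\Omega$ and $F_\downarrow$. To the accuracy of (13), $\Delta_0$ is the center of the mobility-edge window rather than the ground-state threshold.

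For $J_\uparrow\gg u\gg\sqrt{J_\uparrow J_\downarrow}$, Eq. (13) gives the precise approach to the critical point of the slower particle:

$$1-\frac{\Delta_\pm}{2J_\downarrow}=\frac{U^2}{4J_\uparrow^2}\left(\frac12+\frac1{\sin^2\pi\beta}\right)[1+O(\eta+\epsilon)].$$

A published value provides a check. For $J_\uparrow=J_\downarrow=1$ and $U=-3$, Ref. [5] finds the threshold $0.544$. The strong-coupling estimate gives $0.667$, and the formula of Ref. [10] gives $0.644$. Here $\Delta_0\approx0.672$ and $c\approx0.304$. With the known value $e_*\approx2.598$, Eq. (13) gives $\Delta_-\approx0.547$. This comparison is illustrative, since we do not claim that $\epsilon=1/9$ lies in the proven range.

## V. Pair dynamics

Let $\Psi(s)=e^{-iHs}|0,0\rangle$. Consider the second moment of the on-site distribution, averaged over time and phase:

$$m_2(\mathcal T)=\int_0^{\mathcal T}\frac{ds}{\mathcal T}\int\frac{d\phi}{2\pi}\sum_jj^2|\Psi(j,j;s)|^2.$$

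**Theorem 5.** *Assume the hypotheses of Corollary 4. If $\Delta<\Delta_+$, then*

$$0<\liminf_{\mathcal T\to\infty}\frac{m_2}{\mathcal T^2}\le\limsup_{\mathcal T\to\infty}\frac{m_2}{\mathcal T^2}<\infty.$$

*If $\Delta\ge\Delta_+$, then for almost every $\phi$ the weight of the bound-band component beyond distance $R$ tends to zero as $R\to\infty$, uniformly in time.*

*Proof.* For $\Delta\ge\Delta_+$ the bound-band component is a convergent sum of eigenvectors, which gives the last statement. The upper bound on $m_2$ follows from $\|[H,j_\downarrow]\|\le2J_\downarrow$.

For the lower bound we adapt the Guarneri–Combes–Last argument [16]. The on-site vectors generate the band (Appendix C), and they are translates of one another up to a shift of $\phi$. Hence $|0,0\rangle$ has an absolutely continuous band component for a set of phases of positive measure.

Fix such a phase. Choose a compact $S\subset\Sigma$ on which the spectral measure of $|0,0\rangle$ has a density bounded by some $k$, with $\Psi_1=1_S(H)\Psi\ne0$. Let $P_\le$ and $P_>$ project on the on-site states with $|j|\le R$ and $|j|>R$. We use three facts.

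1. Plancherel's theorem gives $\int\|P_\le\Psi_1(s)\|^2ds\le2\pi k(2R+1)$.
2. Since $u\|P\Psi_1\|^2=\langle\Psi_1,(H_0-H)\Psi_1\rangle$, the gap between $I$ and $\operatorname{spec}H_0$ gives $\|P\Psi_1(s)\|^2\ge p>0$ at all times.
3. The time average of $\langle P\Psi_1,P(\Psi-\Psi_1)\rangle$ tends to zero. If a closed set $S'$ is at positive distance from $S$, then $1_S(H)P^\dagger P\,1_{S'}(H)$ is the commutator of $H$ with a bounded operator [17]. Its time average is therefore $O(1/\mathcal T)$. The vector $\Psi-\Psi_1$ is a norm limit of vectors with spectral support in such sets.

Now

$$\|P_>\Psi\|\ge\operatorname{Re}\langle P\Psi_1,P\Psi\rangle-\|P_\le\Psi_1\|.$$

Take $R=\lambda\mathcal T$ with $\lambda>0$ small. The time average of the right side exceeds $p/2$ for large $\mathcal T$. The averaged second moment at this phase is then at least $(\lambda p\mathcal T/2)^2$. Fatou's lemma completes the proof. ∎

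The lower bound also holds for the normalized on-site distribution of Ref. [10], since the total on-site probability is at most one. Thus the asymptotic spreading exponent is one for every $\Delta<\Delta_+$. This includes the window in which the bottom of the band is already localized. Intermediate effective exponents in this range are finite-time effects.

## VI. Conclusions

We have obtained the spectral phase diagram of the isolated pair band for every hopping ratio. The bound set by the slower particle holds strictly for every state of the band. The single threshold of the effective-dimer description splits into two, with an explicit mobility edge between them, and extended pairs move ballistically.

The constant $M_0$ has not been evaluated. The proof does not cover $U^2\lesssim J_\uparrow J_\downarrow$ or modulations comparable to the binding energy. There the pair band can meet the scattering states, and the phase diagram still rests on numerical evidence.

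## Appendix A: Expansion of the pair Green's function

Write $D=-E=[4J_\uparrow^2+4J_\downarrow^2+u^2(1+a)]^{1/2}$.

### 1. Immobile particle

Set $J_\downarrow=0$, $J=J_\uparrow$, $D=2J\cosh\kappa$ and $q=e^{-2\kappa}$. At separation $r$ the total potential is $U_r=\Delta[\cos\theta+\cos(\theta+r\alpha)]$. Then

$$G^{-1}=D+U_0-\sum_\pm J^2/Y_1^\pm,\qquad Y_r^\pm=D+U_{\pm r}-J^2/Y_{r+1}^\pm.$$

Expanding about $Y=Je^\kappa$ gives

$$G^{-1}=2J\sinh\kappa+\sum_rq^{|r|}U_r-\frac{e^{-\kappa}}{J}\sum_\pm\sum_{r\ge1}q^r(y_r^\pm)^2+O(\Delta^3),$$

where $y_r^\pm=\sum_{k\ge0}q^kU_{\pm(r+k)}$. The coefficient of $e^{i\theta}$ in $y_r^\pm$ is

$$\frac\Delta2\left[\frac1{1-q}+\frac{e^{\pm ir\alpha}}{1-qe^{\pm i\alpha}}\right].$$

In the first-order sum, that coefficient is $(\Delta/2)(1+F)\coth\kappa$, with $F=\sinh^2\kappa/(\sinh^2\kappa+b)=F_\uparrow(a)$.

Squaring and summing the geometric series, we find to leading order in $\Delta$ that $A_{01}=\Delta D(1+F)/u^2$ and $A_{02}=\Delta^2w/4u^2$, where

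$$w=(1+F)^2\coth^2\kappa-\frac1{\sinh^2\kappa}-\operatorname{Re}\left[\frac{1}{\sinh^2(\kappa-i\alpha/2)}\left(2+\frac{\sinh\kappa}{\sinh(\kappa-i\alpha)}\right)\right].$$

At $a=0$ we have $\sinh^2\kappa=x$. The relations

$$\sinh^2(\kappa-i\alpha/2)=x-b-2xb-i\sinh\kappa\cosh\kappa\sin\alpha,$$

$$|\sinh(\kappa-i\alpha/2)|^2=x+b,\qquad|\sinh(\kappa-i\alpha)|^2=x+b_2$$

then give Eq. (6).

### 2. Uniform bounds

The norm $|X|=\sum|X_{mn}|$ is submultiplicative. We construct a complex parameter domain on which

$$|uG-1|\le\tfrac12,\qquad|A-a-4J_\uparrow H_\downarrow/u^2|\le C\eta.\tag{A1}$$

Here $\eta$ keeps its physical value, and $H_\downarrow=-J_\downarrow(T+T^{-1})+\frac\Delta2(Z+Z^{-1})$.

*Case 1: $J_\uparrow\le\zeta_0u$.* Take $|J_\sigma|,|\Delta|\le2\zeta_0u$ and $|a|\le\zeta_0$. Expand $G=\sum_kP(-H_0)^kP^\dagger/D^{k+1}$. The $k$th numerator has norm at most $(2|J_\uparrow|+2|J_\downarrow|+2|\Delta|)^k$. For a small absolute $\zeta_0$ this proves (A1), because $\eta$ is bounded below.

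*Case 2: $J_\uparrow>\zeta_0u$.* Put $D_0=(u^2+4J_\uparrow^2)^{1/2}$ and $g=D_0-2J_\uparrow$. Then $g\asymp u^2/J_\uparrow$ and $g/J_\uparrow\asymp\eta$. Take $|J_\downarrow|,|\Delta|\le\zeta_1g$ and $|a|\le\zeta_1$, with $\zeta_1$ small.

Use the coordinates $j=j_\downarrow$ and $r=j_\uparrow-j_\downarrow$, and let $p$ be conjugate to $r$. Then $H_0-E=d+h+V_1$, where

$$d=g+2J_\uparrow(1-\cos p),\qquad h=D-D_0+H_\downarrow,$$

$$V_1=-J_\downarrow\sum_\pm T^{\pm1}(e^{\mp ip}-1)+\frac\Delta2\sum_\pm Z^{\pm1}e^{\pm i\alpha r}.$$

We have $|h|\le C\zeta_1g$ and $\langle0|d^{-1}|0\rangle=1/u$. Expand the resolvent in $h+V_1$. The terms without $V_1$ sum to $(u^2+2D_0h+h^2)^{-1/2}$.

Each other term of order $k$ is an operator of norm at most $(C\zeta_1g)^k$ times a scalar

$$\langle0|d^{-1}Y_1d^{-1}\cdots Y_kd^{-1}|0\rangle,\qquad Y_i\in\{1,\ e^{\pm ip}-1,\ e^{\pm i\alpha r}\},$$

with some $Y_i\ne1$. We claim that this scalar is at most $C^k\eta g^{-k}/u$ in modulus. Note that

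$$d\ge g+J_\uparrow|e^{ip}-1|^2,\qquad d(p)+d(p+\alpha)\ge J_\uparrow.$$

These inequalities give $\|d^{-1/2}Yd^{-1/2}\|\le C\sqrt\eta/g$ for every $Y\ne1$. For $Y=1$ the bound is $1/g$. This proves the claim when at least two factors differ from $1$.

If the only such factor is $e^{\pm ip}-1$, its odd part integrates to zero, and we use $1-\cos p\le d/2J_\uparrow$. If it is $e^{\pm i\alpha r}$, we use

$$\frac1{d(p)d(p\pm\alpha)}\le\frac1{J_\uparrow}\left[\frac1{d(p)}+\frac1{d(p\pm\alpha)}\right].$$

Either way we gain a factor $g/J_\uparrow\asymp\eta$, as claimed.

Summing the $5^k$ terms at each order gives $uG=u(u^2+2D_0h+h^2)^{-1/2}+O(\zeta_1\eta)$. Since $g^2/u^2\asymp\eta$, Eq. (A1) follows. Moving $J_\uparrow$ in a small complex relative disc changes $|d|$ by at most a factor of two, so all these estimates persist.

*Proof of Lemma 1.* Moving the pair by $m$ sites takes at least $|m|$ hops of each particle. Producing $Z^n$ takes at least $|n|$ factors of the potential. These properties are preserved by products and convergent series. Thus $A_{mn}$ is divisible by $(J_\uparrow J_\downarrow)^{|m|}\Delta^{|n|}$ in Case 1, and by $J_\downarrow^{|m|}\Delta^{|n|}$ in Case 2. The transformations $(-1)^{j_\sigma}$ and $\phi\to\phi+\pi$ show that the quotient is even in each of these variables.

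Schwarz's lemma and (A1) now give (7), and likewise the bound for $(uG)^{\pm1}$. The functions $A_{00}-a$, $A_{10}+4\epsilon$ and $A_{20}$ are $O(\eta)$ on the domain and vanish at $\Delta=0$. Each therefore gains a factor $\delta^2$.

Next, $A_{01}-v_0$ is $O(\eta)$ on the domain, by (A1) and (5). Its term linear in $\Delta$ vanishes at $J_\downarrow=0$, by Sec. A1. In Case 1 it also vanishes at $J_\uparrow=0$, by exchange symmetry. Hence $A_{01}-v_0=O(\eta\delta(\epsilon^2+\delta^2))$, while $v_0\asymp\delta$.

Finally, $A_{02}/\Delta^2$ equals $w/4u^2$ at $J_\downarrow=\Delta=a=0$. Schwarz's lemma gives the stated error, using $\Delta^2/u^2=\eta\delta^2$ and, in Case 1, $J_\downarrow^2/u^2\le\epsilon$. ∎

## Appendix B: Exact effective chain

Fix a large absolute constant $K_0$, and then take $M_0$ small. Set

$$\rho_1=K_0^2M/\epsilon,\qquad\rho_2=K_0M/\delta,\qquad\|X\|=\sum|X_{mn}|\rho_1^{|m|}\rho_2^{|n|}.$$

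Write $A=A_0+Q$, with $A_0=A_{00}-t(T+T^{-1})+v(Z+Z^{-1})$. For $|a|\le20M$, Lemma 1 gives

$$t\rho_1\asymp K_0^2M,\qquad v\rho_2\asymp K_0M,\qquad\|Q\|=O(\eta M^2).\tag{B1}$$

The part of $Q$ with $|m|+|n|\ge3$ has norm $O(\eta M^3)$.

### 1. Expansion of $\Lambda$

In the submultiplicative norm $\sum|X_{mn}|\rho_2^n$, the operator $AZ^{-1}/v$ is within $C/K_0$ of $1$. The same holds for $-AT^{-1}/t$ in the norm $\sum|X_{mn}|\rho_1^m$. Both series in (8) therefore converge and are analytic in the parameters. The symmetry of $A$ makes them real for real parameters.

Write $AZ^{-1}/v=1+X_0+Y$, with $Y=QZ^{-1}/v=O(\eta M)$. Since $X_0$ contains only negative powers of $Z$, we have $\tau\ln(1+X_0)=0$. Thus

$$\tau\ln(AZ^{-1})=\ln v+\tau[Y(1+X_0)^{-1}]+O(\eta^2M^2).$$

Up to powers $Z^{-2}$ and lower,

$$(1+X_0)^{-1}=1-[A_{00}-t(T+T^{-1})]Z^{-1}/v.$$

Among the terms of $Q$ with $|m|+|n|=2$, only $A_{02}Z^2$ contributes to the trace. It gives $-A_{00}A_{02}/v^2$. The higher terms give $O(\eta M^2)$. Treating the second logarithm in the same way,

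$$\Lambda=\ln\frac vt-A_{00}\left(\frac{A_{02}}{v^2}-\frac{A_{20}}{t^2}\right)+O(\eta M^2).\tag{B2}$$

Now insert Lemma 1 and expand in $a$. At $a=0$ we have $\partial_a\ln D=\eta/2$ and $\partial_aF_\sigma=F_\sigma(1-F_\sigma)$. By (3), $1-F_\downarrow=O(\eta\epsilon)$. The second derivative of $\ln v_0$ in $a$ is $O(\eta)$. We obtain (12) with

$$c=\frac12+\frac{1+x}{x}\,\frac{F_\uparrow(1-F_\uparrow)}{1+F_\uparrow}-\frac{w}{4(1+F_\uparrow)^2},\qquad F_\uparrow=\frac x{x+b}.$$

Equation (6) turns this into (11).

These estimates hold on the complex discs of Lemma 1. Cauchy's estimate therefore gives, for $|a|\le10M$ and with $a,\Delta,J_\uparrow$ as independent variables,

$$\partial_a\Lambda=\eta[c+O(M)],\qquad\Delta\partial_\Delta\Lambda=1+O(\eta M^2),$$

$$J_\uparrow\partial_{J_\uparrow}(\Lambda+\ln\Delta_0)=O(\eta M).\tag{B3}$$

This proves Theorem 3(i).

### 2. Removal of long-range hopping

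Let $\Pi$ retain the terms with $|m|\ge2$. For symmetric $Y=\Pi Y$, let $Y_\pm$ be its parts with $\pm m\ge2$, and set

$$X=\frac{T^{-1}Y_++TY_-}{2t},\qquad\Phi(Y)=Y+\Pi[(1+X)^\dagger A(1+X)].$$

The operator $X$ is real and reflection invariant, so $\Phi(Y)$ is symmetric. Also $\|X\|=\|Y\|/2t\rho_1$.

The hopping part of $A_0$ contributes $-Y+O(\rho_1^{-2}\|Y\|)$ to $\Pi(X^\dagger A_0+A_0X)$. By (B1), the diagonal part contributes at most $C\|Y\|/K_0$. On the ball $\|Y\|\le2\|Q\|$, the remaining terms that depend on $Y$ have Lipschitz constant $O(\eta M)$. Since $\Phi(0)=\Pi Q$, the map $\Phi$ is a contraction of this ball.

At its fixed point,

$$(1+X)^\dagger A(1+X)=V_0(\theta)-[k(\theta+\alpha/2)T+\mathrm{h.c.}]=A_0+O(\eta M^2).$$

Here $V_0$ and $k$ are real and even, and $\|k/t-1\|=O(\eta M)$.

Next solve

$$\ell(\theta+\alpha/2)+\ell(\theta-\alpha/2)=-\ln[k(\theta)/t]$$

by Fourier series. The divisors are $2\cos\pi\beta n$, and for the golden mean $|\cos\pi\beta n|^{-1}\le C(1+|n|)$. After replacing $\rho_2$ by $\rho_2/2$ in the norm, $\ell$ is real, even and $O(\eta M)$.

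The operator $B=t^{-1/2}(1+X)e^{\ell(\theta)}$ now satisfies (9), with

$$tV=A_{00}+v(Z+Z^{-1})+O(\eta M^2).\tag{B4}$$

### 3. Lyapunov exponent

For operators near positive scalars, $\tau\ln$ is additive on products, because $d\,\tau\ln X=\tau(X^{-1}dX)$. It is also invariant under conjugation by $T$ and $Z$. Replacing $A$ by $B^\dagger AB$ thus adds the same number to both terms of (8). We may therefore compute $\Lambda$ from $L$.

The operator $-LT^{-1}-1$ contains only negative powers of $T$, so $\tau\ln(-LT^{-1})=0$.

Let $z=e^{i\theta}$ with $|z|=e^y\in[\rho_2/4,\rho_2/2]$. There (B4) gives $V=(v/t)z[1+O(1/K_0)]$, and $|V|\gg1$. By contraction, the equation $\mu(\theta)=V(\theta)-1/\mu(\theta+\alpha)$ has a solution of the same form. It factorizes $L$:

$$L=(1-T\mu^{-1})\,\mu\,(1-\mu^{-1}T^{-1}).$$

The outer factors have zero trace-logarithm. Hence $\Lambda$ is the mean of $\ln(\mu/z)$ on the circle. The Lyapunov exponent $\gamma(y)$ at this complex phase is the mean of $\ln|\mu|$, so $\gamma(y)=\Lambda+y$ there.

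We now use two results of Avila [11, Theorems 5 and 6]. First, $\gamma$ is even, convex and piecewise affine with integer slopes. Second, if $0\in\operatorname{spec}L$ and $\gamma(0)>0$, its right slope at $y=0$ is positive.

The first result gives $\gamma(y)=\max\{\gamma(0),\Lambda+|y|\}$ throughout the strip. The second then gives, for $E\in\Sigma$,

$$\gamma(y)=\max\{0,\Lambda+|y|\}.\tag{B5}$$

This proves Proposition 2.

## Appendix C: Spectral type

We use two further results for analytic chains $L$ at the golden-mean frequency. In both, the exceptional set is independent of $V$. This is essential because $V$ depends on $E$.

**(R1)** Suppose that $\gamma(y)$ vanishes near $y=0$. Suppose also that the integrated density of states $n$ of $L$ at zero satisfies

$$\inf_{k\in\mathbb Z}(1+|k|)^2\operatorname{dist}(n-k\beta,\mathbb Z)>0.\tag{C1}$$

Then the transfer matrices are analytically conjugate to a constant rotation, and their products are uniformly bounded. This is the almost reducibility theorem [18] combined with Eliasson's theorem [19].

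**(R2)** Suppose that $V$ is even, that $\gamma(0)>0$, and that the right slope of $\gamma$ at zero is one. If $\operatorname{dist}(\phi/\pi+k\beta,\mathbb Z)\ge k^{-2}$ for all large $|k|$, then every solution of $Lf=0$ with $|f_j|\le C(1+|j|)$ decays exponentially. This is Theorem 1.6 of Han and Schlag [12], in the form for individual solutions that their proof establishes.

### 1. Counting states

Let $N(E)$ be the phase-averaged number of eigenstates of $H$ per site below $E$. Eliminating either block of

$$\begin{pmatrix}H_0-E&P^\dagger\\P&1/u\end{pmatrix}$$

shows that $(H-E)\oplus u^{-1}$ is congruent to $(H_0-E)\oplus(u^{-1}-G)$. In turn, $u^{-1}-G$ is congruent to $A$ and to $L$.

These congruences are translation covariant, and they preserve the trace per site of the negative spectral projection. Indeed, if $X=B^\dagger X'B$, then $1_{X'<0}B$ is injective on the range of $1_{X<0}$, and the converse holds with $B^{-1}$. Thus $N(E)$ is the integrated density of states of $L$ at zero.

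The kernel of $H-E$ has dimension at most two, so $dN$ has no atoms. Hence $N$ maps $dN$ to Lebesgue measure. Condition (C1) holds for almost every $n$, so the energies where it fails have $dN$-measure zero. So does the unique zero of $\Lambda$, if there is one.

The measure $dN$ is a phase average of spectral measures. By covariance, all these exceptional energies carry no spectral weight for almost every $\phi$.

Finally, the on-site vectors generate the band. On the orthogonal complement of the invariant subspace that they generate, $H=H_0$, and $H_0$ has no spectrum in $I$.

### 2. Extended states

Fix a nonexceptional $E\in\Sigma$ with $\Lambda<0$. By (B5) and (R1), the transfer matrices are bounded. We adapt the usual argument that bounded solutions imply absolute continuity [20]. Constants in this step may depend on $E$ and the model, but not on $\nu$.

For $\nu>0$ put

$$\Psi=(H-E-i\nu)^{-1}|k,k\rangle,\qquad\psi=P\Psi,\qquad f=B^{-1}\psi.$$

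The resolvent equation gives

$$(G^{-1}-u)\psi=|k\rangle+i\nu G^{-1}P(H_0-E)^{-1}\Psi.$$

Applying $B^\dagger(G^{-1}+u)/u^2$ yields $Lf=h_1+h_2$. Here $h_1\in\ell^1$ is independent of $\nu$, and $\|h_2\|_2\le C\nu\|\Psi\|_2$.

Let $m=\max_j|(f_j,f_{j-1})|$, attained at $j_0$. Since $\nu\|\Psi\|_2^2=\operatorname{Im}\psi_k\le Cm$, we have

$$\|f\|_2^2\le Cm/\nu,\qquad\|h_2\|_2^2\le C\nu m.$$

Variation of constants with bounded transfer matrices gives

$$|(f_j,f_{j-1})|\ge m/C-C-C(|j-j_0|\nu m)^{1/2}.$$

If $m$ is large, the right side exceeds $m/2C$ on at least $m/C'\nu$ sites. Then $\|f\|_2^2\ge m^3/C''\nu$. Comparison with the upper bound shows that $m$ stays bounded as $\nu\to0$.

Thus $\operatorname{Im}\psi_k$ stays bounded. The singular part of a spectral measure is carried by the energies where this quantity diverges. The spectrum in $\{\Lambda\le0\}$ is therefore purely absolutely continuous for almost every $\phi$.

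### 3. Localized states

Fix $\phi$ as in (R2). The weight $(1+|j|)^{-1}(1+|r|)^{-1}$ is square summable. By Shnol's theorem, spectrally almost every $E$ therefore admits a nonzero solution of $H\Psi=E\Psi$ bounded by $C(1+|j|)(1+|r|)$.

For $E\in I$ the kernel of $(H_0-E)^{-1}$ decays exponentially, so

$$\Psi=u(H_0-E)^{-1}P^\dagger\psi,\qquad\psi=P\Psi\ne0.\tag{C2}$$

It follows that $A\psi=0$ and $LB^{-1}\psi=0$, and that $B^{-1}\psi$ grows at most linearly. If $\Lambda>0$, Eq. (B5) and (R2) show that $B^{-1}\psi$ decays exponentially. So does $\psi$, and by (C2) so does $\Psi$.

Spectrally almost every energy with $\Lambda>0$ is thus an eigenvalue. This completes the proof of Theorem 3(ii). ∎

## References

1. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
2. S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).
3. G. Roati *et al.*, Nature **453**, 895 (2008).
4. J. Biddle and S. Das Sarma, Phys. Rev. Lett. **104**, 070601 (2010).
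5. G. Dufour and G. Orso, Phys. Rev. Lett. **109**, 155306 (2012).
6. S. Flach, M. Ivanchenko, and R. Khomeriki, Europhys. Lett. **98**, 66002 (2012).
7. J.-Q. Li, T.-Y. Zhou, and X. Wang, arXiv:2501.03607.
8. J. Bourgain and I. Kachkovskiy, Geom. Funct. Anal. **29**, 3 (2019).
9. V. Mastropietro, Phys. Rev. Lett. **115**, 180401 (2015).
10. C. Rosas, U. A. Díaz-Reynoso, F. Mireles, and G. A. Domínguez-Castro, arXiv:2611.13553.
11. A. Avila, Acta Math. **215**, 1 (2015).
12. R. Han and W. Schlag, arXiv:2212.05988.
13. R. T. Piil, N. Nygaard, and K. Mølmer, Phys. Rev. A **78**, 033611 (2008).
14. C. Deninger, arXiv:0712.0667.
15. L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, arXiv:2306.16387.
16. Y. Last, J. Funct. Anal. **142**, 406 (1996).
17. R. Bhatia, C. Davis, and A. McIntosh, Linear Algebra Appl. **52–53**, 45 (1983).
18. A. Avila, *KAM, Lyapunov exponents and the spectral dichotomy for typical one-frequency Schrödinger operators*, preprint (2023); L. Ge, Geom. Funct. Anal. **34**, 32 (2024).
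19. L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); for the discrete form see A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010), Theorem A.1.
20. B. Simon, Proc. Am. Math. Soc. **124**, 3361 (1996).
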